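\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}_+}

\begin{document}

\title{Variation of Riesz means in Hardy spaces on Dirichlet groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a frequency $\lambda$, Defant and Schoolmann proved that the maximal Riesz operator of any order $k>0$ maps $H_1^\lambda(G)$ into weak $L_1$. We show that it maps into $L_1$, and that this is one point of a sharp scale. For $0<p<\infty$ and $2<r\le\infty$, the $r$-variation of the Riesz means of order $k\ge0$ is bounded from $H_p^\lambda(G)$ to $L_p(G)$ for all frequencies if and only if $k>1/p+1/r-1$. At a positive critical index a weak-type inequality holds. These conditions are necessary already for ordinary Dirichlet series. For $p<1$ we also characterize, by the decay of their kernels, the summation methods that recover all $H_p$-functions almost everywhere.
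\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\lambda=(\lambda_n)$ be a frequency, that is, $0\le\lambda_1<\lambda_2<\cdots\to\infty$, and let $(G,\beta)$ be a $\lambda$-Dirichlet group. The main theorem of Defant and Schoolmann \cite[Theorem 2.1]{DS} concerns the Riesz means
\[
R_x^{\lambda,k}f=\sum_{\lambda_n<x}\Big(1-\frac{\lambda_n}{x}\Big)^k\widehat f(h_{\lambda_n})h_{\lambda_n}.
\]
It says that, for $k>0$, the operator $f\mapsto\sup_{x>0}|R_x^{\lambda,k}f|$ is bounded from $H_1^\lambda(G)$ to $L_{1,\infty}(G)$, and from $H_p^\lambda(G)$ to $L_p(G)$ if $p>1$.

\medskip
We improve this in three directions. The weak-type estimate on $H_1^\lambda(G)$ becomes a strong one, the exponent $p$ may be any positive number, and the supremum over $x$ is replaced by the larger $r$-variation norm. The admissible orders $k$ are determined exactly. We then ask which other summation methods have the same properties, and for $p<1$ give a complete answer within a wide class.

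\medskip
The rest of this introduction fixes the notation and reviews earlier work. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\subsection{Hardy spaces on Dirichlet groups}
A $\lambda$-Dirichlet group is a compact abelian group $G$, with normalized Haar measure $m$, together with a continuous homomorphism $\beta\colon\R\to G$ with dense range and characters $h_{\lambda_n}$ satisfying $h_{\lambda_n}(\beta(t))=e^{-i\lambda_nt}$. The basic examples are $\T$ for $\lambda=(n)$, and $\T^\infty$ with the Kronecker flow for $\lambda=(\log n)$. The second one corresponds to ordinary Dirichlet series.

By a polynomial we mean a finite sum $f=\sum a_nh_{\lambda_n}$, and we write $\widehat f(h_{\lambda_n})=a_n$. For $0<p<\infty$ let $H_p^\lambda(G)$ be the closure of the polynomials in $L_p(G)$. For $p\ge1$ this is the space of \cite{DS}. The coefficient functionals extend continuously to $H_p^\lambda(G)$ also for $p<1$, as we show in Section \ref{mainproof}. So every $f\in H_p^\lambda(G)$ has a Dirichlet series $D=\sum a_ne^{-\lambda_ns}$, with vertical limits $D^\omega=\sum a_nh_{\lambda_n}(\omega)e^{-\lambda_ns}$, $\omega\in G$.

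We write $\|F\|_{p,\infty}^p=\sup_{\alpha>0}\alpha^p\operatorname{meas}\{|F|>\alpha\}$. On $\R$ we use $\widehat g(u)=\int g(t)e^{-iut}dt$, and $\check\Phi$ is the inverse Fourier transform of $\Phi$. The exponent conjugate to $r$ is $r'$.

\subsection{Summation methods and variation}
A \emph{summation method} is a continuous, compactly supported function $\Phi\colon\R\to\C$ with $\Phi(0)=1$ which is $C^\infty$ on $(-\infty,\delta)$ for some $\delta>0$. Its means are
\[
R_x^{\lambda,\Phi}f=\sum_n\Phi(\lambda_n/x)\widehat f(h_{\lambda_n})h_{\lambda_n},\qquad x>0.
\]
The Riesz means belong to $\Phi^k(u)=\chi(u)(1-u)^k\mathbf 1_{u<1}$, where $\chi$ is a fixed smooth function vanishing on $(-\infty,-1]$ and equal to $1$ on $[0,\infty)$. This is a summation method if $k>0$, while $\Phi^0$ gives the partial sums.

For a function $a$ on an interval $I$ put
\[
\|a\|_{V_r(I)}=\sup_I|a|+\sup_{x_0<\dots<x_N}\Big(\sum_{j=1}^N|a(x_j)-a(x_{j-1})|^r\Big)^{1/r}
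\]
if $r<\infty$, and $\|a\|_{V_\infty(I)}=\sup_I|a|$. We study
\[
V_r^{\lambda,\Phi}f(\omega)=\big\|x\mapsto R_x^{\lambda,\Phi}f(\omega)\big\|_{V_r(0,\infty)},\qquad V_r^{\lambda,k}=V_r^{\lambda,\Phi^k}.
\]
Thus $V_\infty^{\lambda,k}$ is the maximal operator of \cite{DS}. For finite $r$, the means make at most $(V_r^{\lambda,k}f(\omega)/\varepsilon)^r$ successive jumps of size $\varepsilon$ at $\omega$. We assume $r>2$ throughout, since the $2$-variation is unbounded even for Fej\'er means \cite{JW}.

\subsection{Earlier work}
For general frequencies, Bayart \cite{Bayart} obtained strong maximal inequalities for horizontally translated partial sums under a condition on $\lambda$. Debrouwere and Tranoy \cite{DT} treat Riesz means of Dirichlet series of finite order. We know of no earlier improvement of \cite[Theorem 2.1]{DS} itself.

For power series and Fourier integrals, the critical index $1/p-1$ of the \emph{maximal} operator is classical; see Sunouchi \cite{Su} and Stein, Taibleson and Weiss \cite{STW}. The variation of the partial sums ($k=0$) was estimated by Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. Smooth approximate identities on $H^p$ are treated by Liu \cite{Liu} and Demir \cite{Demir}. Variation estimates for Bochner--Riesz means appear in Lee, Rogers and Seeger \cite{LRS} and in Chen \cite{Chen}. For finite $r$ we have not found the full range of Theorem \ref{main}, or its endpoint, in the literature, even for $\lambda=(n)$. Theorem \ref{methods} is in the spirit of Kim's characterization \cite{Kim} of maximal radial multipliers on $L^p$, $p>2$.

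The tools are borrowed. We use transference as in Calder\'on \cite{Cal} and Liu and Lu \cite{LL}, and the variation embedding of Friz and Victoir \cite{FV}. We also use Peetre's square function and decompose along its level sets, as Frazier and Jawerth \cite{FJ} do, and as Kim and Seeger \cite{KS} do in their work on strong summability at the critical index.

\section{\bf Results}\label{results}
The results are arranged as follows.
\begin{itemize}
\item Variation of Riesz means (Section \ref{secvar})
\item Pointwise and norm approximation (Section \ref{secapp})
\item General summation methods (Section \ref{secmeth})
\end{itemize}

\subsection{Variation of Riesz means}\label{secvar}
This is our main result.

\begin{Theo}\label{main}
Let $0<p<\infty$, $2<r\le\infty$, $k\ge0$, and put
\[
k_0=\frac1p+\frac1r-1.
\]
\begin{itemize}
\item[(1)] If $k>k_0$, there is $C=C(p,r,k)$ such that for every frequency $\lambda$, every $\lambda$-Dirichlet group $(G,\beta)$ and every $f\in H_p^\lambda(G)$,
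\[
\|V_r^{\lambda,k}f\|_p\le C\|f\|_p.
\]
\item[(2)] If $k=k_0>0$, the same holds with $\|V_r^{\lambda,k}f\|_{p,\infty}$ on the left.
\item[(3)] For $\lambda=(n)$ on $\T$, and for $\lambda=(\log n)$ on $\T^\infty$, the strong-type inequality fails if $k\le k_0$, and the weak-type inequality fails if $k<k_0$.
\item[(4)] If $k_0>0$ or $(p,r)=(1,\infty)$, the best constant in $(1)$ is comparable to $(k-k_0)^{-1/p}$ for $k_0<k\le k_0+1$, up to factors depending only on $p$ and $r$.
\end{itemize}
\end{Theo}

For $p=1$ and $r=\infty$ this gives
\begin{equation}\label{strong}
\Big\|\sup_{x>0}|R_x^{\lambda,k}f|\Big\|_1\le\frac Ck\,\|f\|_1,\qquad 0<k\le1,
\end{equation}
and the factor $1/k$ is optimal. It is asserted in \cite{DS}, before Theorem 2.5, that this maximal function need not be integrable for $\lambda=(n)$. That failure occurs on $L_1(\T)$, but not on $H_1(\T)$. More is true: on $H_1^\lambda(G)$ the whole $r$-variation is integrable as soon as $r>\max(2,1/k)$.

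The proof is given in Sections \ref{reduction} and \ref{mainproof}.

\subsection{Pointwise and norm approximation}\label{secapp}

\begin{Coro}\label{approx}
Let $0<p\le1$ and $f\in H_p^\lambda(G)$, with coefficients $a_n$.
\begin{itemize}
\item[(1)] If $k>1/p-1$, then $R_x^{\lambda,k}f\to f$ almost everywhere and in $H_p^\lambda(G)$, and
\[
\Big\|\sup_{u\ge0}\sup_{x>0}\Big|\sum_{\lambda_n<x}a_ne^{-u\lambda_n}\Big(1-\frac{\lambda_n}x\Big)^kh_{\lambda_n}\Big|\Big\|_p\le C(p,k)\|f\|_p.
\]
\item[(2)] If $p<1$ and $k=1/p-1$, then still $R_x^{\lambda,k}f\to f$ almost everywhere.
\item[(3)] If $0\le k<1/p-1$, some function in $H_p^{(\log n)}(\T^\infty)$ has Riesz means of order $k$ that are unbounded on a set of positive measure.
\end{itemize}
\end{Coro}

For $p=1$, part (1) removes the dependence on $u$ from \cite[Theorem 2.5]{DS} and moves the supremum over $u$ inside the norm. The Riesz mean of $D^\omega$ at $s=it$ equals $R_x^{\lambda,k}f(\omega\beta(t))$. So by Fubini's theorem, in cases (1) and (2) almost all vertical limits are Riesz summable almost everywhere on the imaginary axis.

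The proof is given in Section \ref{approxproof}.

\subsection{General summation methods}\label{secmeth}
We say that $\Phi$ has \emph{strong type $p$} (respectively \emph{weak type $p$}) if $V_\infty^{\lambda,\Phi}$ is bounded from $H_p^\lambda(G)$ to $L_p(G)$ (respectively to $L_{p,\infty}(G)$) for all $\lambda$ and all $\lambda$-Dirichlet groups. Put
\[
K=\check\Phi,\qquad K^*(t)=\sup_{|s|\ge t}|K(s)|\quad(t\ge0).
\]

\begin{Theo}\label{methods}
Let $\Phi$ be a summation method.
\begin{itemize}
\item[(1)] For $0<p<1$ the following are equivalent:
\begin{itemize}
\item[(a)] $R_x^{\lambda,\Phi}f\to f$ almost everywhere, for all $\lambda$, $G$ and $f\in H_p^\lambda(G)$;
\item[(b)] the same holds for $\lambda=(\log n)$ and $G=\T^\infty$;
\item[(c)] $\Phi$ has weak type $p$;
\item[(d)] $K(t)=O(|t|^{-1/p})$ as $|t|\to\infty$.
\end{itemize}
\item[(2)] For $0<p<1$, $\Phi$ has strong type $p$ if and only if $K^*\in L_p(0,\infty)$.
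\item[(3)] $\Phi$ has strong type $1$ if $\int_1^\infty\sup_{|s|\ge t}|sK(s)|\,\frac{dt}t<\infty$, and only if $K^*\in L_1(0,\infty)$.
\end{itemize}
\end{Theo}

The two conditions in (3) agree whenever $tK^*(t)$ is comparable to a decreasing function on $[1,\infty)$. They also give the exact limit of \eqref{strong} as the means approach the partial sums.

\begin{Coro}\label{dini}
Let $\psi\colon[0,1]\to[0,1]$ be continuous, increasing, concave and smooth on $(0,1]$, with $\psi(0)=0$ and $\psi(1)=1$. Let $\Phi$ be a summation method with $\Phi(u)=\psi(1-u)$ on $[0,1]$ and $\Phi=0$ on $[1,\infty)$. Then $\Phi$ has strong type $1$ if and only if
\[
\int_0^1\psi(v)\,\frac{dv}v<\infty.
\]
\end{Coro}

For example, $\psi(v)=\big(1+\frac{1}{a+1}\log\frac1v\big)^{-a}$ with $a>0$ gives strong type $1$ exactly when $a>1$, although $\psi$ vanishes at $0$ more slowly than any power. The proofs are given in Section \ref{methodsproof}.

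\medskip
We do not settle everything at $p=1$. We have no analogue there of Theorem \ref{methods}(1), and we do not know whether the best \emph{weak-type} constant of $V_\infty^{\lambda,k}$ on $H_1$ is $o(1/k)$ as $k\to0$. This is closely related to the open question whether Hardy's almost everywhere bound $o(\log n)$ for partial sums of Fourier series is sharp; see \cite{Gab}.

\section{\bf Proofs}\label{proofs}
We proceed in this order.
\begin{itemize}
\item Reduction to the real line (Section \ref{reduction})
\item Proof of Theorem \ref{main} (Section \ref{mainproof})
\item Proof of Corollary \ref{approx} (Section \ref{approxproof})
\item Proof of Theorem \ref{methods} and Corollary \ref{dini} (Section \ref{methodsproof})
\end{itemize}

\subsection{Reduction to the real line}\label{reduction}
Let $\Sp$ be the class of Schwartz functions $g$ on $\R$ with $\widehat g\in C_c^\infty(0,\infty)$. Put $w_{[x]}(t)=xw(xt)$. For a bounded, compactly supported $\Phi$ define
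\[
R_x^\Phi g=\check\Phi_{[x]}*g,\qquad V_r^\Phi g(t)=\|x\mapsto R_x^\Phi g(t)\|_{V_r(0,\infty)}.
\]
All our means are left-continuous in $x$, so we may restrict $x$ to the rationals. Each variation function is therefore an increasing limit of variations over finite sets of $x$.

Fix $p$ and $r$, and let $X$ be either $L_p$ or $L_{p,\infty}$. Let $A(\lambda,G)\in[0,\infty]$ be the best constant in $\|V_r^{\lambda,\Phi}f\|_X\le A\|f\|_p$ for polynomials $f$. Let $A(\R)$ be the best constant in $\|V_r^\Phi g\|_X\le A\|g\|_p$ for $g\in\Sp$.

\begin{Lemm}\label{transfer}
Let $\Phi$ be a summation method or $\Phi=\Phi^0$. Then
\[
A(\lambda,G)\le C_pA(\R),\qquad A(\R)\le A((n),\T)\le A((\log n),\T^\infty).
\]
\end{Lemm}

\begin{proof}
Fix $\varphi\in\Sp$ with $|\varphi|\ge1$ on $[0,1]$. Let $f=\sum a_nh_{\lambda_n}$ be a polynomial, and let $v(\omega)$ be the $V_r$-norm of $R_x^{\lambda,\Phi}f(\omega)$ over a fixed finite set of $x$. For $T>0$ the function $g^\omega(t)=\varphi(t/T)f(\omega\beta(-t))$ lies in $\Sp$, and
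\[
R_x^\Phi g^\omega(t)=\sum_na_nh_{\lambda_n}(\omega)e^{i\lambda_nt}\,\frac1{2\pi}\int_0^\infty\Phi\Big(\frac{\lambda_n+u/T}x\Big)\widehat\varphi(u)e^{iut/T}du.
\]
Since $\Phi$ is right-continuous, this differs from $\varphi(t/T)R_x^{\lambda,\Phi}f(\omega\beta(-t))$ by $o(1)$ as $T\to\infty$, uniformly in $t$ and $\omega$. Hence $V_r^\Phi g^\omega(t)\ge v(\omega\beta(-t))-\varepsilon_T$ for $0\le t\le T$, where $\varepsilon_T\to0$. By Fubini's theorem and the invariance of $m$, for all $\alpha>0$,
\[
T\,m\{v>\alpha+\varepsilon_T\}\le\int_G|\{V_r^\Phi g^\omega>\alpha\}|\,d\omega,\qquad
\int_G\|g^\omega\|_p^p\,d\omega=T\|\varphi\|_p^p\|f\|_p^p.
\]
For either choice of $X$ this gives $\|(v-\varepsilon_T)_+\|_X\le A(\R)\|\varphi\|_p\|f\|_p$. Let $T\to\infty$ and then enlarge the finite set. This proves the first inequality.

Now let $g\in\Sp$ and put $f_T(z)=(2\pi T)^{-1}\sum_n\widehat g(n/T)z^n$. Poisson summation gives $f_T(e^{it/T})=\sum_{j\in\Z}g(t+2\pi Tj)$, so $2\pi T\|f_T\|_p^p\to\|g\|_p^p$. Moreover, $R_{Tx}^{(n),\Phi}f_T(e^{it/T})$ is a Riemann sum converging to $R_x^\Phi g(t)$. Thus
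\[
V_r^\Phi g(t)\le\liminf_{T\to\infty}\mathbf 1_{|t|\le\pi T}\,V_r^{(n),\Phi}f_T(e^{it/T}),
\]
and Fatou's lemma gives the second inequality.

Finally, a polynomial on $\T$, viewed as a function of the first variable of $\T^\infty$, has frequencies $n\log2$. Rescaling $x$ by $\log 2$ does not change the variation. This gives the third inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
We use two standard facts about $g\in\Sp$. First, if $p\le1$, the quasi-norm of $g$ in the real Hardy space $H^p(\R)$ is comparable to $\|g\|_p$. So $g$ has an atomic decomposition with any prescribed number of vanishing moments \cite[Chapter III]{Stein}.

Second, fix $\phi\in\Sp$ and put $g_l=\phi_{[2^l]}*g$ for $l\in\Z$. Let $s_l(t)$ be the supremum of $|g_l|$ over the dyadic interval of length $2^{-l}$ containing $t$. Then Peetre's inequality \cite{Peetre} (see also \cite{FJ}) states that
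\begin{equation}\label{peetre}
\Big\|\Big(\sum_ls_l^2\Big)^{1/2}\Big\|_p\le C(p,\phi)\|g\|_p,\qquad0<p<\infty.
\end{equation}

We need three lemmas. The first one disposes of the smooth part of a method.

\begin{Lemm}\label{smooth}
If $\Phi\in C_c^\infty(\R)$, $0<p<\infty$ and $r>2$, then $\|V_r^\Phi g\|_p\le C\|g\|_p$ for $g\in\Sp$. The constant is uniform for $\Phi$ in bounded subsets of $C_c^\infty(\R)$.
\end{Lemm}

The second one controls the variation within a dyadic range of $x$.

\begin{Lemm}\label{embed}
Let $2<r<\infty$ and $1<q<r'$, or let $r=\infty$ and $q=1$. Then $H(y)=\int h(s)e^{iys}ds$ satisfies
\[
\|H\|_{V_r[1,2]}\le C(q,r)\,\big\|(1+|s|)^{1/r}h(s)\big\|_{L_q(ds)}.
\]
\end{Lemm}

The third one combines the dyadic ranges. Fix $1<\rho<\infty$ and an even, bounded, integrable function $w\ge0$ which decreases on $[0,\infty)$. Put $\widetilde w(t)=\sup_{y\ge1}yw(yt)$ for $t\ge1$. Let $\sigma=(\sigma_l)_{l\in\Z}$ be non-negative functions, with $\sigma_l$ constant on each dyadic interval of length $2^{-l}$. Define
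\[
|\sigma|=\Big(\sum_l\sigma_l^\rho\Big)^{1/\rho},\qquad W\sigma=\Big(\sum_l(w_{[2^l]}*\sigma_l)^\rho\Big)^{1/\rho}.
\]

\begin{Lemm}\label{majorant}
With constants depending only on $p$ and $\rho$,
\begin{align*}
\|W\sigma\|_p&\le C\|w\|_1\,\||\sigma|\|_p&&(1<p<\infty),\\
\|W\sigma\|_p&\le C\big(\|w\|_1+\|\widetilde w\|_{L_p(1,\infty)}\big)\||\sigma|\|_p&&(0<p\le1),\\
\|W\sigma\|_{p,\infty}&\le C\big(\|w\|_1+\|\widetilde w\|_{L_{p,\infty}(1,\infty)}\big)\||\sigma|\|_p&&(0<p<1).
\end{align*}
\end{Lemm}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{transfer}, the assertions for polynomials follow from their analogues for $g\in\Sp$. We prove these in Steps 1--4, and pass to all of $H_p^\lambda(G)$ in Step 5.

\smallskip
\emph{Step 1: the kernel.}
Fix a smooth increasing $\eta$ with $\eta=0$ on $(-\infty,1/4]$ and $\eta=1$ on $[1/2,\infty)$, and put $\Psi=\eta\Phi^k$. Then $\Phi^k-\Psi\in C_c^\infty(\R)$. By Lemma \ref{smooth} we may replace $\Phi^k$ by $\Psi$, at the cost of a term which stays bounded when $k$ does.

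Choose $\zeta\in C_c^\infty(\R)$ with $\zeta(v)=e^v\eta(1-v)$ for $v\ge0$. Then $\Psi(1-v)=v^ke^{-v}\mathbf 1_{v>0}\,\zeta(v)$. Hence $\check\Psi(t)=e^{it}a(t)$, where
\[
a(t)=\frac{\Gamma(k+1)}{2\pi}\int_\R\big(1+i(t-s)\big)^{-1-k}Z(s)\,ds
\]
and $Z=\widehat\zeta/2\pi$ is a Schwartz function with integral $\zeta(0)=1$. Uniformly for bounded $k\ge0$, it follows that
\begin{gather}
|a(t)|+(1+|t|)|a'(t)|\le C(1+|t|)^{-1-k},\label{symbol}\\
a(t)=\frac{\Gamma(k+1)}{2\pi}(it)^{-1-k}+O(t^{-2-k})\qquad(t\to+\infty).\label{asym}
\end{gather}
Fix $\phi\in\Sp$ with $\widehat\phi=1$ on $[1/4,2]$, and put $\theta=k+1-1/r$. Note that $k-k_0=\theta-1/p$.

\smallskip
\emph{Step 2: a pointwise bound.}
Assume $k>0$ and $k\ge k_0$, so that $\theta>1/r'$ and $\theta\ge1/p$. Choose $q$ as follows:
\begin{itemize}
\item if $r=\infty$, let $q=1$;
\item if $r<\infty$ and $p<r'$, take $\max(1,p)<q<r'$, independently of $k$;
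\item if $r<\infty$ and $p\ge r'$, take $\max(1,1/\theta)<q<r'$.
\end{itemize}
In each case $\theta q>1$ and $q<2$. Let $w(s)=(1+|s|)^{-\theta q}$.

If $x=2^ly$ with $1\le y\le2$, then $\Psi(\cdot/x)$ is supported in $2^l[1/4,2]$. Therefore
\[
R_x^\Psi g(t)=\int_\R y\,a(ys)\,e^{iys}g_l(t-2^{-l}s)\,ds.
\]
To remove $y$ from the amplitude, write
\[
y\,a(ys)=a(s)+\int_1^2\mathbf 1_{[z,2]}(y)\,b_z(s)\,dz,\qquad b_z(s)=a(zs)+zs\,a'(zs).
\]
By \eqref{symbol}, both $a$ and $b_z$ are bounded by $C(1+|s|)^{-1-k}$. Multiplication by $\mathbf 1_{[z,2]}$ has norm at most $2$ on $V_r[1,2]$. So Lemma \ref{embed} and Minkowski's inequality give
\[
\|x\mapsto R_x^\Psi g(t)\|_{V_r[2^l,2^{l+1}]}\le C\big(w_{[2^l]}*|g_l|^q\big)(t)^{1/q}.
\]
An increment between two different intervals $[2^l,2^{l+1})$ is bounded by the sum of the two suprema. Along an increasing sequence of points, each interval occurs in at most two such increments. Hence the variation over $(0,\infty)$ is at most a constant times the $\ell_r$-norm, and so the $\ell_2$-norm, of the local variation norms. With $\sigma_l=s_l^q$ and $\rho=2/q>1$ we obtain
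\begin{equation}\label{pointwise}
V_r^\Psi g\le C\,(W\sigma)^{1/q}.
\end{equation}

\smallskip
\emph{Step 3: upper bounds.}
By \eqref{peetre}, $\||\sigma|\|_{p/q}^{1/q}\le C\|g\|_p$. We apply Lemma \ref{majorant} with exponent $p/q$ to \eqref{pointwise}. If $p>q$, its first inequality gives (1).

Let $p\le q$. We have $\widetilde w(t)\le t^{-\theta q}$, so for $k>k_0$
\[
\|\widetilde w\|_{L_{p/q}(1,\infty)}^{1/q}\le(\theta p-1)^{-1/p}=\big(p(k-k_0)\big)^{-1/p}.
\]
This again gives (1). Moreover, $\|w\|_1=2/(\theta q-1)$ is at most $2/(q/p-1)$ if $p<q$, and equals $2/k$ if $p=q=1$. This proves the upper bound in (4).

If $k=k_0>0$, then $p<r'$, hence $p<q$, and $\widetilde w(t)\le t^{-q/p}$ belongs to $L_{p/q,\infty}$. The third inequality of Lemma \ref{majorant} gives (2).

The remaining case of (1) is $k=0$ and $p>r'$. On $\R$ this is precisely the variational Carleson theorem: the $r$-variation of the partial Fourier integrals is bounded on $L_p(\R)$ for $r>2$ and $r'<p<\infty$ \cite{OSTTW}. For $r=\infty$ it is the Carleson--Hunt theorem.

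\smallskip
\emph{Step 4: lower bounds.}
Let $k\ge0$ and take $g=\phi$. For $1\le y\le2$, \eqref{asym} gives
\[
R_y^\Psi\phi(t)=y\,a(yt)e^{iyt}=\frac{\Gamma(k+1)}{2\pi}\,y^{-k}(it)^{-1-k}e^{iyt}+O(t^{-2-k}).
\]
At the points $y_j=1+j\pi/t$, $0\le j\le t/\pi$, the factor $e^{iy_jt}$ alternates in sign. For large $t$ we thus have about $t/\pi$ increments of size at least $ct^{-1-k}$. Hence
\[
V_r^\Psi\phi(t)\ge c\,t^{-\theta}\qquad(t\ge t_0),
\]
with $c$ and $t_0$ uniform for bounded $k$. The right side is not in $L_p$ if $\theta\le1/p$, and not in $L_{p,\infty}$ if $\theta<1/p$. This proves (3).

For $k_0<k\le k_0+1$, its $L_p$-norm is at least $c(k-k_0)^{-1/p}$. So the best constant for $\Phi^k$ is at least $c(k-k_0)^{-1/p}-C$. It is also at least $1$, because $R_x^{\Phi^k}g\to g$. The lower bound in (4) follows.

\smallskip
\emph{Step 5: from polynomials to $H_p^\lambda(G)$.}
Take $k>\max(0,1/p-1)$ and $x>\lambda_n$. We have shown that $\|R_x^{\lambda,k}f\|_p\le C\|f\|_p$ for polynomials. The range of $R_x^{\lambda,k}$ is finite dimensional, so $|\widehat f(h_{\lambda_n})|\le C_n\|f\|_p$. Thus the coefficient functionals extend continuously to $H_p^\lambda(G)$.

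If polynomials $f_j$ converge to $f$ in $H_p^\lambda(G)$, then for any $\Phi$ each mean of $f_j$ converges pointwise to the corresponding mean of $f$. Hence $V_r^{\lambda,\Phi}f\le\liminf_jV_r^{\lambda,\Phi}f_j$. By Fatou's lemma, every strong-type or weak-type inequality extends from polynomials to $H_p^\lambda(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
We may assume $r<\infty$. Let $K=\check\Phi$. Bourgain \cite[Lemma 3.28]{Bourgain} proved that the $r$-variation of $(K_{[x]}*g)_{x>0}$ has $L_2$-norm at most $C_r\|tK'(t)\|_1\|g\|_2$ for all $g\in L_2(\R)$. Together with the Hardy--Littlewood maximal theorem, this shows that $V_r^\Phi$ is bounded on $L_2(\R)$.

For $n\ge0$ we have $\partial_t^nK_{[x]}(t)=|t|^{-1-n}y^{1+n}K^{(n)}(\pm y)$, where $y=x|t|$. Since $K$ is a Schwartz function,
\begin{equation}\label{CZ}
\|x\mapsto\partial_t^nK_{[x]}(t)\|_{V_r(0,\infty)}\le C_n|t|^{-1-n}.
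\end{equation}
The vector-valued Calder\'on--Zygmund theorem \cite[Chapter I]{Stein}, applied to finite sets of $x$, now gives the claim for $1<p<\infty$.

Let $p\le1$ and choose $N$ with $(N+1)p>1$. Suppose $b$ is supported in $[-1,1]$, $|b|\le1$, and the moments of $b$ of order less than $N$ vanish. Taylor's formula and \eqref{CZ} give $V_r^\Phi b(t)\le C|t|^{-1-N}$ for $|t|\ge2$. Using the $L_2$-bound on $[-2,2]$, we get $\|V_r^\Phi b\|_p\le C$. By translation and dilation this holds for all $H^p$-atoms with these moments.

Write $g=\sum\mu_jb_j$ with such atoms and $\sum|\mu_j|^p\le C\|g\|_p^p$. The series converges in the sense of tempered distributions, so $V_r^\Phi g\le\sum|\mu_j|V_r^\Phi b_j$ pointwise, and the claim follows. Only finitely many Schwartz seminorms of $K$ were used.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
The case $r=\infty$ is trivial. Otherwise put $b=q'>r$ and $B=\|(1+|s|)^{1/r}h\|_q$. H\"older's inequality gives $\sup|H|\le\|h\|_1\le CB$.

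Let $h_0$ be the restriction of $h$ to $|s|<1$, and $h_j$ its restriction to $2^{j-1}\le|s|<2^j$ for $j\ge1$. Let $H_j$ be the corresponding parts of $H$, and put
\[
u_j=|H_j|+2^{-j}|H_j'|,\qquad d\mu=\sum_{j\ge0}2^{jb/r}u_j^b\,dy.
\]
The Hausdorff--Young inequality gives $\|u_j\|_b\le C\|h_j\|_q$. Since $b\ge q$, it follows that $\mu(\R)^{1/b}\le CB$.

Let $I\subset[1,2]$ be an interval of length $\delta$. If $2^j\delta\le1$, then
\[
\operatorname{osc}_IH_j\le\int_I|H_j'|\le2^j\delta^{1-1/b}\|u_j\|_{L_b(I)}.
\]
If $2^j\delta>1$, every point of $I$ lies in a subinterval $I'$ of length $2^{-j}$, and
\[
\sup_{I'}|H_j|\le2^j\int_{I'}u_j\le2^{j/b}\|u_j\|_{L_b(I)}.
\]
Insert $\|u_j\|_{L_b(I)}\le2^{-j/r}\mu(I)^{1/b}$ and sum the two geometric series. This yields
\[
\operatorname{osc}_IH\le C\mu(I)^{1/b}|I|^{1/r-1/b}.
\]
For non-overlapping intervals $I\subset[1,2]$, H\"older's inequality now gives
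\[
\sum_I(\operatorname{osc}_IH)^r\le C\sum_I\mu(I)^{r/b}|I|^{1-r/b}\le C\mu(\R)^{r/b}\le CB^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{majorant}]
Each $w_{[2^l]}*\sigma_l$ is at most $\|w\|_1$ times the Hardy--Littlewood maximal function of $\sigma_l$. For $p>1$ the claim is therefore the Fefferman--Stein vector-valued maximal inequality \cite[Chapter II]{Stein}.

Let $p\le1$ and $|\sigma|\in L_p$, and put $\Omega_n=\{|\sigma|>2^n\}$ for $n\in\Z$. For a dyadic interval $I$ of length $2^{-l}$, let $\sigma_I$ be the value of $\sigma_l$ on $I$. If $\sigma_I>0$, there is a largest $n$ with $|I\cap\Omega_n|>|I|/2$, and we put $I$ in the class $\mathcal I_n$. The maximal intervals $J$ of $\mathcal I_n$ are disjoint, so $\sum_J|J|\le2|\Omega_n|$. Consequently
\begin{equation}\label{packing}
\sum_n\sum_J2^{np}|J|\le C\||\sigma|\|_p^p.
\end{equation}
Let $\sigma^{n,J}$ be obtained from $\sigma$ by keeping only the values $\sigma_I$ with $I\in\mathcal I_n$ and $I\subset J$. Then $W\sigma\le\sum_{n,J}W\sigma^{n,J}$.

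Fix $\tau=\sigma^{n,J}$ and put $L=|J|$. Since $|I|\le2|I\setminus\Omega_{n+1}|$ for $I\in\mathcal I_n$,
\[
\||\tau|\|_\rho^\rho=\sum_{I\in\mathcal I_n,\,I\subset J}\sigma_I^\rho|I|\le2\int_{J\setminus\Omega_{n+1}}|\sigma|^\rho\le C2^{n\rho}L.
\]
H\"older's and Young's inequalities give
\[
\int_{3J}(W\tau)^p\le(3L)^{1-p/\rho}\big(\|w\|_1\||\tau|\|_\rho\big)^p\le C\|w\|_1^p\,2^{np}L.
\]
Now let $d=\operatorname{dist}(t,J)\ge L$. We have $\tau_l=0$ unless $2^lL\ge1$, and for those $l$
\[
w_{[2^l]}*\tau_l(t)\le2^lw(2^ld)\|\tau_l\|_1\le L^{-1/\rho}\,\widetilde w(d/L)\,\|\tau_l\|_\rho.
\]
Hence $W\tau(t)\le C2^n\widetilde w(d/L)$. For $X=L_p$ and for $X=L_{p,\infty}$ we conclude that
\[
\|W\sigma^{n,J}\|_X^p\le C\big(\|w\|_1+\|\widetilde w\|_{X(1,\infty)}\big)^p\,2^{np}|J|.
\]
Finally, $\|\sum F_j\|_X^p\le C_p\sum\|F_j\|_X^p$. For $X=L_p$ with $p\le1$ this is elementary, and for $X=L_{p,\infty}$ with $p<1$ it is the summation lemma of \cite{STW}. Together with \eqref{packing} this finishes the proof.
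\end{proof}

\subsection{Proof of Corollary \ref{approx}}\label{approxproof}
For the negative part we need Stein's maximal principle \cite{Stein61} on $H_p(\T)$. We include the argument.

\begin{Lemm}\label{principle}
Let $0<p\le1$, and let $\Phi$ be a summation method or $\Phi^0$. Put $V=V_\infty^{(n),\Phi}$. If $Vf<\infty$ almost everywhere for every $f\in H_p(\T)$, then $V$ is bounded from $H_p(\T)$ to $L_{p,\infty}(\T)$.
\end{Lemm}

\begin{proof}
Since $H_p(\T)$ is a complete metric linear space, Banach's continuity principle gives $C$ such that $m\{VF>C\|F\|_p\}<1/4$ for all $F\in H_p(\T)$.

Fix $f$ and $\alpha>0$ such that $E=\{Vf>\alpha\}$ has positive measure, and let $N=\lceil1/m(E)\rceil$. Put $F(z)=\sum_{j=1}^N\varepsilon_jf(z_jz)$, with independent uniform signs $\varepsilon_j$ and points $z_j\in\T$. Always $\|F\|_p^p\le N\|f\|_p^p$.

For fixed $z$, some $z_jz$ lies in $E$ with probability at least $1-1/e$. In that case, whatever the other signs are, at least one value of $\varepsilon_j$ gives $VF(z)>\alpha$. So some realization of $F$ satisfies $m\{VF>\alpha\}\ge(1-1/e)/2>1/4$. Thus $\alpha\le C\|F\|_p$, and since $N\le2/m(E)$ we get $\alpha^pm(E)\le2C^p\|f\|_p^p$.
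\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
For a summation method $\Phi$ and a polynomial $Q$ we have $R_x^{\lambda,\Phi}Q\to Q$ uniformly. Therefore
\begin{equation}\label{dense}
\limsup_{x\to\infty}|R_x^{\lambda,\Phi}f-f|\le V_\infty^{\lambda,\Phi}(f-Q)+|f-Q|.
\end{equation}
As the polynomials are dense, a weak-type bound implies almost everywhere convergence. A strong-type bound also gives norm convergence, by dominated convergence. With Theorem \ref{main} this proves (2) and the first part of (1).

For fixed $x$ and $\omega$, the function $s\mapsto\sum_{\lambda_n<x}a_nh_{\lambda_n}(\omega)(1-\lambda_n/x)^ke^{-\lambda_ns}$ is bounded and holomorphic on the right half-plane. By subharmonicity, the $(p/2)$th power of its modulus at $s=u>0$ is at most
\[
\int_\R\big(V_\infty^{\lambda,k}f\big)^{p/2}(\omega\beta(t))\,\frac{u}{\pi(u^2+t^2)}\,dt.
\]
The supremum over $u$ of these Poisson averages is a bounded operator on $L_2(G)$ by \cite[Proposition 2.4]{DS}. Applying it to $(V_\infty^{\lambda,k}f)^{p/2}$ gives the inequality in (1).

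Part (3) follows from Theorem \ref{main}(3) and Lemma \ref{principle}, viewing $H_p(\T)$ as the functions of the first variable on $\T^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{methods} and Corollary \ref{dini}}\label{methodsproof}

\begin{proof}[Proof of Theorem \ref{methods}]
Let $\Psi=\eta\Phi$, where now $\eta$ is smooth, vanishes on $(-\infty,\delta/4]$ and equals $1$ on $[\delta/2,\infty)$. Then $\Phi-\Psi\in C_c^\infty(\R)$, so $K-\check\Psi$ is a Schwartz function. All conditions on $K$ are therefore equivalent to the same conditions on $\check\Psi$. By Lemmas \ref{transfer} and \ref{smooth} and Step 5 above, $\Phi$ has strong or weak type $p$ if and only if $V_\infty^\Psi$ satisfies the corresponding inequality on $\Sp$.

Choose $\phi\in\Sp$ with $\widehat\phi=1$ on $x\cdot\operatorname{supp}\Psi$ for all $x\in[1/2,2]$. Put
\[
w(t)=\sup_{|s|\ge|t|}|\check\Psi(s)|,\qquad c_j=\max_{2^j\le|s|\le2^{j+1}}|s\check\Psi(s)|\quad(j\ge0).
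\]
Then $\widetilde w(t)=t^{-1}\sup_{|s|\ge t}|s\check\Psi(s)|$. For $2^j\le t\le2^{j+1}$ we have
\[
w(t)\le\sup_{i\ge j}2^{-i}c_i,\qquad\widetilde w(t)\le2^{-j}\sup_{i\ge j}c_i,\qquad c_j\le2^{j+1}w(2^j).
\]
Bound the $p$th powers of the suprema by sums and interchange the order of summation. For $p\le1$ this shows that
\begin{equation}\label{equiv}
w\in L_p\iff\sum_j2^{j(1-p)}c_j^p<\infty.
\end{equation}
For $p<1$ it also shows that these conditions imply $\widetilde w\in L_p$. Similarly, if $p<1$, then (d) implies $\widetilde w(t)\le Ct^{-1/p}$.

\smallskip
\emph{Sufficiency.} For $2^l\le x\le2^{l+1}$ we have $|R_x^\Psi g|\le2\,w_{[2^l]}*s_l$. Thus $V_\infty^\Psi g\le2W\sigma$ with $\sigma_l=s_l$ and $\rho=2$. Each of the sufficient conditions implies $w\in L_1$, and the one in (3) says that $\widetilde w\in L_1$. So \eqref{peetre} and Lemma \ref{majorant} prove (d)$\Rightarrow$(c) and the sufficiency in (2) and (3).

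\smallskip
\emph{Necessity.} For $1/2\le x\le2$ we have $R_x^\Psi\phi(t)=x\check\Psi(xt)$. Let $t_j$ be a point where the maximum $c_j$ is attained. If $t$ has the sign of $t_j$ and $2^j\le|t|\le2^{j+1}$, the choice $x=t_j/t$ gives
\[
V_\infty^\Psi\phi(t)\ge c_j/|t|\ge2^{-j-1}c_j.
\]
These $t$ form non-overlapping intervals of length $2^j$. Strong type $p\le1$ therefore forces the sum in \eqref{equiv} to converge. Weak type $p$ forces its terms to be bounded, which is (d).

\smallskip
Finally, (c)$\Rightarrow$(a) follows from \eqref{dense}, and (a)$\Rightarrow$(b) is trivial. If (b) holds, then $V_\infty^{(n),\Phi}f<\infty$ almost everywhere for all $f\in H_p(\T)$. Lemmas \ref{principle} and \ref{transfer} then give (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}]
Take $\eta$ as in Step 1 of Section \ref{mainproof}, and put $\Psi=\eta\Phi$ and $\xi(v)=\eta(1-v)$. Again $K-\check\Psi$ is a Schwartz function. For $|t|\ge1$, integration by parts gives
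\[
2\pi|t\check\Psi(t)|=\Big|\int_0^1\big(\psi'\xi+\psi\xi'\big)(v)\,e^{-ivt}dv\Big|.
\]
The function $\psi'\xi$ is non-negative and decreasing. Splitting the integral at $v=1/|t|$, we see that it contributes at most
\[
\psi(1/|t|)+2|t|^{-1}\psi'(1/|t|)\le3\psi(1/|t|),
\]
by concavity. The smooth function $\psi\xi'$ contributes $O(1/|t|)$, and $1/|t|\le\psi(1/|t|)$. Hence $\sup_{|s|\ge t}|sK(s)|\le C\psi(1/t)$ for $t\ge1$. So the integral condition on $\psi$ implies strong type $1$ by Theorem \ref{methods}(3).

Conversely, strong type $1$ implies $K\in L_1(\R)$. Then $v\mapsto\Phi(1-v)$ is the Fourier transform of an integrable function, and it vanishes for $v\le0$. Hardy's inequality for $H^1(\R)$ gives $\int_0^\infty|\Phi(1-v)|\,dv/v<\infty$, as required.
\end{proof}

\end{document}
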